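\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tx}{\tilde\xi}
\newcommand{\tj}{\tilde\jmath}
\newcommand{\tq}{\tilde q}
\newcommand{\tw}{\tilde w}
\newcommand{\om}{\overline\mu}
\newcommand{\un}{\underline\nu}
\let\le=\leqslant
\let\ge=\geqslant
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Standing waves of a quasilinear Schr\"odinger equation]
{Standing wave solutions of a quasilinear Schr\"odinger equation at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the mass $M(\omega)=\int_{\R^N}u_\omega^2$ of the positive solution of
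\[
\Delta u-\omega u+u^p+\delta\Delta(u^2)u=0
\]
on the whole half-line $\omega>0$. We prove that the share of the quasilinear term in the kinetic energy increases with $\omega$. It follows, for all $N\ge2$, that $M$ is increasing when $p\le1+\frac4N$, and that energy minimizers are unique at every mass for which they exist. For $N=2$ we determine the shape of $M$ for every $p>1$: it is increasing if $p\le3$, has exactly one critical point if $3<p<5$, and is decreasing if $p\ge5$. In high dimensions, $M$ is increasing on $(0,\infty)$ and $M'(0)>0$ for $1+\frac4{N-C_0}\le p\le3-\frac{C_0}N$, where $C_0$ is an absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasilinear Schr\"odinger equation
\[
i\partial_t\varphi+\Delta\varphi+|\varphi|^{p-1}\varphi+\delta\Delta(|\varphi|^2)\varphi=0,
\]
whose standing waves $e^{i\omega t}u(x)$ solve
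\begin{equation}\label{E}
\Delta u-\omega u+|u|^{p-1}u+\delta\Delta(|u|^2)u=0\quad\text{in }\R^N.\tag{$\mathrm E_\omega$}
\end{equation}
Throughout, $\delta>0$, $N\ge2$ and $p>1$, with $p<\frac{3N+2}{N-2}$ if $N\ge3$. Our starting point is the following result of Colin, Jeanjean, Squassina \cite{CJS} and Genoud, Rota Nodari \cite[Theorem~1.2, Propositions~1.2 and~3.1]{GR}.

\begin{theorem}\label{known}
For every $\omega>0$, \eqref{E} has a positive solution $u_\omega$, unique up to translations. It is smooth, radial, decreasing, and decays exponentially with its first two derivatives. The map $\omega\mapsto u_\omega$ is $C^1$. The linearized operator $L_+$ has exactly one negative eigenvalue and no radial kernel.
\end{theorem}

The mass $M(\omega)=\int u_\omega^2$ matters for two reasons. The sign of $M'$ is the slope criterion for orbital stability \cite{GSS}. Moreover, $M$ governs uniqueness for the problem
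\[
I(\lambda)=\inf\Big\{\mathcal E(u):\int|u|^2=\lambda\Big\},\qquad
\mathcal E(u)=\int\frac12|\nabla u|^2+\delta|u|^2|\nabla|u||^2-\frac{|u|^{p+1}}{p+1}.
\]
For $p<3+\frac4N$ it is known that $-\infty<I(\lambda)\le0$, that $I(\lambda)$ is attained if it is negative, and that each minimizer is some $u_\omega$ up to a phase and a translation (see \cite{CJS,JL} and the summary in \cite[Section~1]{GR}). The uniqueness of $\omega$ was left open in \cite{CJS,GR}. For $N=3$ it is stated as a conjecture in \cite{CS}.

The main theorem of \cite{GR} describes the limit $\omega\to0^+$. It states that, for small $\omega$, $M'>0$ if $p\le1+\frac4N$, and $M'<0$ if $p>1+\frac4N$ and either $N\le6$, or $p\le\frac{N+2}{N-2}$, or $p\ge3+\frac4N$. If $p>\frac{N+2}{N-2}$, then $u_\omega$ converges in $\dot H^1$ to a solution $u_0\neq0$ of $(\mathrm E_0)$. If in addition $N\ge7$, then $M$ and $M'$ have finite limits $M(0)>0$ and $M'(0)$. The sign of $M'(0)$ is found in \cite{GR} only for some exponents, where it is negative.

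More recently, Wu, Liu and Tang \cite{WLT} proved that the branch is real analytic. They deduced, for $N\le4$, that the masses carrying two positive solutions of equal energy form a discrete set. They also observed that the argument of \cite{GR} gives $M'<0$ on $(0,\infty)$ when $p\ge3+\frac4N$.

To state our results, let $E(\omega)=\mathcal E(u_\omega)$ and
\[
A=\int|\nabla u_\omega|^2,\qquad K=\int(1+2\delta u_\omega^2)|\nabla u_\omega|^2,\qquad
\theta=1-\frac AK,\qquad \Lambda=\frac{NM}{2K}.
\]
Thus $\theta(\omega)\in(0,1)$ is the share of the quasilinear term in the kinetic energy. We also put
\[
\alpha=\frac{p-1}2,\qquad\theta_0=\alpha-\frac{2(\alpha+1)}N,\qquad\theta_1=\alpha-\frac2N .
\]
Note that $\theta_0<1$, and that $\theta_1=0$ and $\theta_1=1$ correspond to $p=1+\frac4N$ and $p=3+\frac4N$.

\begin{theorem}[All dimensions]\label{main}
For every $\omega>0$ we have $\theta'(\omega)>0$, $\theta>\theta_0$, and
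\begin{equation}\label{twosided}
\frac{\theta-\theta_1}{\theta-\theta_0}<\frac{M'}{\Lambda M}\le
\frac{\theta-\theta_1+N\vartheta}{\theta-\theta_0+(N-2)\vartheta},
\qquad\text{where }\vartheta=\frac{\theta(1-\theta)}{N\theta+2}.
\end{equation}
Furthermore, $\omega M'/M\to\frac{3N+4-Np}{2(p-1)}$ as $\omega\to\infty$, and the following holds.

(i) If $p\le1+\frac4N$, then $M'>0$ and $E<0$ on $(0,\infty)$.

(ii) If $1+\frac4N<p<3+\frac4N$, then $E$ has exactly one zero $\omega_c$, where it passes from positive to negative values, and $M'>0$ on $[\omega_c,\infty)$.

(iii) If $p\ge3+\frac4N$, then $M'<0$ on $(0,\infty)$.
\end{theorem}

The upper bound in \eqref{twosided} is the determinant inequality of \cite[Proposition~4.6]{GR} in other variables, and (iii) is the observation of \cite{WLT}. The new ingredient is $\theta'>0$, which is equivalent to the lower bound.

\begin{corollary}[Uniqueness of minimizers]\label{cor}
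Let $1<p<3+\frac4N$, and set $\omega_c=0$ if $p\le1+\frac4N$. Whenever $I(\lambda)$ is attained, the minimizer is unique up to phase and translation. The solution $u_\omega$ is a minimizer at its own mass if and only if $\omega\ge\omega_c$.
\end{corollary}

Two further results concern the frequencies below $\omega_c$.

\begin{theorem}[High dimensions]\label{high}
There is an absolute constant $C_0>2$ such that, if $N>C_0$ and
\[
1+\frac4{N-C_0}\le p\le3-\frac{C_0}N,
\]
then $M'\ge\frac12\Lambda M$ for all $\omega>0$. In particular $M$ is increasing on $(0,\infty)$ and $M'(0)>0$.
\end{theorem}

\begin{theorem}[Dimension two]\label{planar}
Let $N=2$ and $3<p<5$. Then $M$ has exactly one critical point $\omega_*$, and $M''(\omega_*)>0$. Up to translations, there are exactly two positive solutions of mass $\lambda$ if $\lambda>M(\omega_*)$, one if $\lambda=M(\omega_*)$, and none if $\lambda<M(\omega_*)$.
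\end{theorem}

\begin{remark}
It is conjectured in \cite{GR} that $u_\omega$ is unstable for small $\omega$ whenever $p>1+\frac4N$, at least if $N\le6$. By Theorem~\ref{high}, for each $p\in(1,3)$ and all large $N$, the slope criterion predicts stability at every frequency. The range in Theorem~\ref{high} is optimal up to $O(N^{-2})$ at its left end and $O(N^{-1})$ at its right end, because $M$ is not increasing for $1+\frac4N<p\le1+\frac4{N-2}$ or for $p\ge3+\frac4N$.
\end{remark}

\begin{remark}
Theorems~\ref{main} and~\ref{planar} give the sign of $M'$ for all $p$ and $\omega$ when $N=2$. We expect $M$ to have at most one critical point in every dimension, but we do not prove this. For $N\ge3$ and $1+\frac4N<p<3+\frac4N$, outside the range of Theorem~\ref{high}, the number of critical points in $(0,\omega_c)$ remains open. We do not compute $C_0$.
\end{remark}

The corresponding questions for the focusing--defocusing semilinear equation were raised in \cite{LR}. For that equation, monotonicity up to the mass-critical exponent was recently proved in \cite{Luo,Ric,Haj}, and uniqueness of the critical point near that exponent in \cite{Luo,Haj}. For two focusing powers, the mass curve is classified in \cite{FDP} using the ratio of the two nonlinear terms and the sign of $M''$.

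We borrow several tools. The comparison of radial solutions at equal heights goes back to \cite{PS}. Wronskian arguments and local Pohozaev functions are standard in uniqueness theory \cite{Kw,OS}, and Lemma~\ref{zlemma} is close in spirit to \cite[Lemma~2.4]{Ric}. Counting solutions through the direction of turning points is the strategy of \cite{OS}.

\subsection*{Organization of the paper}
Section~\ref{s2} introduces radial variables and some pointwise bounds. In Section~\ref{s3} we study how the level sets of $u_\omega$ move with $\omega$, and prove Theorem~\ref{main} and Corollary~\ref{cor}. Theorems~\ref{high} and~\ref{planar} are proved in Sections~\ref{s4} and~\ref{s5}, which are independent of each other.

\section{Reformulation of the problem: radial variables}\label{s2}

Write $u=u_\omega$ and $P=\int u^{p+1}$. The Pohozaev and Nehari identities read
$(N-2)K=N(\frac P{\alpha+1}-\omega M)$ and $(1+\theta)K=P-\omega M$. Hence
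\begin{equation}\label{ids}
\alpha\omega M=K(\theta-\theta_0),\qquad 2\alpha E=K(\theta_1-\theta),\qquad
\frac{\alpha P}{\alpha+1}=K\Big(\theta+\frac2N\Big).
\end{equation}
In particular $\omega\Lambda=\frac N{2\alpha}(\theta-\theta_0)>0$. Set
\[
k=1+2\delta u^2,\qquad\sigma=1-\frac1k,\qquad g=\frac u{\sqrt k},\qquad c=u^{p-1},\qquad W=c-\omega .
\]
As in \cite{CJ,GR}, the function $v=\int_0^u\sqrt{1+2\delta s^2}\,ds$ solves $-\Delta v=f(v)$ with $f(v)=gW$, and $u\le v\le u\sqrt k$. The functions $\sigma$ and $W$ are strictly decreasing in $r=|x|$, and $W>0$ at the origin.

We use $\tau=\log r$ as variable, and a subscript $\tau$ denotes a derivative. Define
\[
\phi=-v_\tau>0,\quad X=-\frac{u_\tau}u,\quad
\mu=|\mathbb S^{N-1}|r^{N-2}\phi^2,\quad \nu=|\mathbb S^{N-1}|r^Ng\phi,\quad
\chi=\frac\nu\mu=\frac{r^2}{kX},\quad\Theta=W\chi .
\]
Integrals of expressions containing $\mu$ or $\nu$ are taken in $\tau$, over $\R$ unless stated otherwise. Thus
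\[
\int\mu=K,\qquad\int\sigma\mu=\theta K,\qquad\int\nu=\frac{NM}2=\Lambda K .
\]
We write $\om(\tau)=\int_\tau^\infty\mu$, $\overline\nu(\tau)=\int_\tau^\infty\nu$ and $\un(\tau)=\int_{-\infty}^\tau\nu$. The equation gives
\begin{equation}\label{ode}
\frac{\mu_\tau}\mu=2\Theta-N+2,\qquad
\frac{X_\tau}X=(1+\sigma)X+\Theta-N+2,\qquad
\frac{\chi_\tau}\chi=N-\Theta-(1-\sigma)X .
\end{equation}
Also $\sigma_\tau=-2X\sigma(1-\sigma)$ and $c_\tau=-2\alpha Xc$. As $r\to0$, $\phi$ and $X$ are of exact order $r^2$, and $\Theta\to N$.

\begin{lemma}\label{profile}
The following properties hold on $\R$.

(i) $\Theta\le N$ and $X+\Theta\ge0$.

(ii) $X\le N+\sqrt\omega\,r$.

(iii) $(1+\alpha)X+\Theta\ge N$. Moreover, $\Theta_\tau\le-(\alpha-\sigma)X\Theta$ wherever $\Theta>0$.

(iv) $\om/v^2$ is nondecreasing in $\tau$.
\end{lemma}

\begin{proof}
(i) Where $W>0$, the function $f(v)$ decreases in $r$, so $J:=r^{N-1}|\partial_rv|=\int_0^rf s^{N-1}ds\ge r^Nf/N$. This gives $\Theta\le N$. The Hamiltonian $(\partial_rv)^2+u^2(\frac c{\alpha+1}-\omega)$ decreases to $0$. Hence $(\partial_rv)^2+u^2W\ge0$, which is the second inequality.

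(ii) By \eqref{ode}, $X_\tau\ge X^2-(N-2)X-\omega r^2$. So $Z=X-\sqrt\omega\,r$ satisfies $Z_\tau\ge Z(Z-N+2)\ge2Z^2/N$ when $Z\ge N$, and would blow up if it reached $N$.

(iii) Let $\mathcal P=(1+\alpha)X+\Theta-N$. From \eqref{ode},
\[
\Big(\frac{\mu\mathcal P}X\Big)_\tau=\mu\big[N(\sigma-\theta_0)-2\alpha\omega\chi\big],\qquad
\frac{\chi_\tau}\chi=(\alpha+\sigma)X-\mathcal P .
\]
On a maximal interval where $\mathcal P<0$, $\chi$ increases, so the bracket decreases. As $\mu\mathcal P/X$ tends to $0$ at both ends of the interval, it cannot be negative inside. Hence $\mathcal P\ge0$. Finally, $\Theta_\tau=\Theta\chi_\tau/\chi-2\alpha Xc\chi$ and $c\chi\ge\Theta$.

(iv) We have $\partial_r(J/v)=r^{N-1}(vf+(\partial_rv)^2)/v^2$. This is nonnegative, because $vf\ge u^2W$ where $W<0$. So $J/v$ is a nonincreasing function of the height $v$, and $\om=|\mathbb S^{N-1}|\int_0^vJ\,dv$ gives the claim.
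\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s3}

\subsection{Motion of the level sets}
Let $L=-\Delta-f'(v)$. Since $\langle L_+\psi,\psi\rangle=\langle L\sqrt k\psi,\sqrt k\psi\rangle$, the operator $L$ has one negative eigenvalue and no radial kernel. We have $L\partial_\omega v=-g$ and $L\phi=-2f$. By the usual comparison argument, $\partial_\omega v$ decays exponentially with its radial derivatives. This disposes of the boundary terms at $r=\infty$ below.

For a radial function $\zeta$, we have $L(\zeta\phi)=-g\,\mathcal D\zeta/\nu$, where
\[
\mathcal D\zeta=(\mu\zeta_\tau)_\tau+2W\nu\zeta,\qquad
[\mu(\zeta\psi_\tau-\psi\zeta_\tau)]_\tau=\zeta\,\mathcal D\psi-\psi\,\mathcal D\zeta .
\]
We introduce
\[
\xi=\frac{\partial_\omega v}\phi,\qquad j=(N-2)\xi-\xi_\tau,\qquad q=\xi+\xi_\tau=(N-1)\xi-j .
\]
The functions $\xi$ and $j$ are the $\omega$-derivatives of $\log r$ and $\log J$ at a fixed height $v$. We have $M'=2\int\xi\nu$ and $\mathcal D\xi=\nu$. The latter yields
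\begin{equation}\label{lin}
j_\tau=\chi(2Wq-1),\qquad(\mu q)_\tau=\nu-j\mu .
\end{equation}
Since $j(\partial_rv)^2=\partial_rv\,\partial_r\partial_\omega v+f\partial_\omega v$, an integration by parts gives $\frac d{d\omega}\int h(v)|\nabla v|^2=\int h(v)j\mu$ for smooth $h$. Together with \eqref{lin}, this shows that
\begin{equation}\label{Kprime}
K'=\int j\mu=\int\nu=\Lambda K,\qquad K\theta'=\int(j-\Lambda)\sigma\mu .
\end{equation}
Differentiating the first identity in \eqref{ids}, we obtain
\begin{equation}\label{Mprime}
\alpha\omega M'=K\theta'+\frac{NM}2(\theta-\theta_1)=K\theta'+\alpha M(\omega\Lambda-1).
\end{equation}

Let $z$ be a solution of $\mathcal Dz=0$ such that $Z=z\phi$ decays and is positive near $r=\infty$.

\begin{lemma}\label{zlemma}
The function $z$ has exactly one zero $\tau_z$, and $\int_\tau^\infty z\nu>0$ for all $\tau\in[-\infty,\infty)$. Moreover, $\gamma:=\partial_\omega v(0)>0$.
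\end{lemma}

\begin{proof}
If $Z$ had no zero, $L$ would be nonnegative. Two zeros would give a two-dimensional space of radial functions on which the form of $L$ vanishes. Both are impossible.

Integrating $\mathcal Dz=0$ gives $\mu z_\tau=2\int_\tau^\infty Wz\nu$. At $\tau=\tau_z$ this shows that $W(\tau_z)>0$. As $\tau\to-\infty$ we have $\mu z_\tau=O(r^2|\log r|)$, so $\int Wz\nu=0$. Therefore
\[
W(\tau_z)\int z\nu=\int(W(\tau_z)-W)z\nu>0 .
\]
Since $z<0$ on $(-\infty,\tau_z)$, all the integrals $\int_\tau^\infty z\nu$ are positive.

The function $Z$ is singular and negative near the origin, so $\ell=\lim_{r\to0}r^{N-1}\partial_rZ>0$. Green's formula for $z$ and $\xi$ gives $\int z\nu=|\mathbb S^{N-1}|\gamma\ell$.
\end{proof}

\begin{lemma}\label{crit}
Let $\zeta=\xi+\beta z$ with $\beta\in\R$.

(i) At a critical point of $\zeta$, the quantity $\mu\zeta_{\tau\tau}=\nu(1-2W\zeta)$ is negative if $\zeta\ge0$ and positive if $\zeta<0$.

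(ii) The zeros of $\zeta$ are simple. Once $\zeta$ has passed from positive to negative values, it stays negative.
\end{lemma}

\begin{proof}
Fix $\tau$, and let $\varsigma=1-2\zeta(\tau)W$. Green's formula for $z$ and $\zeta-\zeta(\tau)$ gives
\[
-(\mu z\zeta_\tau)(\tau)=\int_\tau^\infty\varsigma z\nu .
\]
By Lemma~\ref{zlemma} and an integration by parts, the right side is positive if $\varsigma$ is nonnegative and nondecreasing on $[\tau,\infty)$. It is negative if the same is true of $-\varsigma$. Since $W$ decreases, (i) follows. At a zero of $\zeta$ we get $z\zeta_\tau<0$. So $\zeta$ can cross zero downwards only after $\tau_z$, and upwards only before $\tau_z$.
\end{proof}

\begin{proposition}\label{mono}
There is $\tau_1\in(-\infty,\infty]$ such that $\xi$ and $j$ are strictly decreasing on $(-\infty,\tau_1)$, while $\xi<0$ and $j\le0$ on $[\tau_1,\infty)$.
\end{proposition}

\begin{proof}
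Since $\gamma>0$, $\xi$ behaves like a positive multiple of $r^{-2}$ near the origin. Let $\tau_1$ be its first critical point, with $\tau_1=\infty$ if there is none. If $\tau_1$ is finite, it is not a local maximum. By Lemma~\ref{crit}, $\xi<0\le\xi_\tau$ on $[\tau_1,\infty)$, and so $j\le0$ there.

Where $W\neq0$, put $\Psi=r^{N-2}\mu\,(q-\frac1{2W})$. By \eqref{lin}, $j_\tau$ has the sign of $W\Psi$, and
\[
\Psi_\tau=r^{N-2}\mu\Big((N-1)\xi_\tau+\frac{W_\tau}{2W^2}\Big)<0\qquad\text{for }\tau<\tau_1 .
\]
As $\Psi(-\infty)=0$, we get $\Psi<0$ on $\{W>0,\ \tau<\tau_1\}$. If $\tau_1=\infty$, then $\Psi(\tau_1)=0$. If $\tau_1$ is finite and $W(\tau_1)<0$, then $\Psi(\tau_1)>0$ by Lemma~\ref{crit}(i), since $q=\xi$ at $\tau_1$. Hence $\Psi>0$ on $\{W<0,\ \tau<\tau_1\}$.
\end{proof}

\begin{proposition}\label{theta}
We have $\theta'>0$ and $\displaystyle K\theta'\ge\frac\theta2\int_{\{\sigma\le\theta/2\}}(\Lambda-j)_+\,\mu$.
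\end{proposition}

\begin{proof}
By \eqref{Kprime}, $\int(j-\Lambda)\mu=0$. By Proposition~\ref{mono}, $j-\Lambda$ changes sign exactly once, at a point $\hat\tau<\tau_1$. Thus
\[
K\theta'=\int(j-\Lambda)(\sigma-\sigma(\hat\tau))\mu ,
\]
and the integrand is positive for $\tau\ne\hat\tau$. This proves both claims if $\sigma(\hat\tau)\ge\theta$.

Otherwise, write $K\theta'=\int(j-\Lambda)(\sigma-\theta)\mu$. On $(-\infty,\hat\tau)$ both factors decrease and have positive $\mu$-mean, so this part of the integral is nonnegative by Chebyshev's inequality. On $(\hat\tau,\infty)$ the integrand equals $(\Lambda-j)_+(\theta-\sigma)\mu\ge0$.
\end{proof}

\subsection{Consequences for the mass}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound in \eqref{twosided} follows from \eqref{Mprime} and $\theta'>0$.

For the upper bound we follow \cite{GR}. Consider the Hessian of $2\mathcal E+\omega\|\cdot\|_{L^2}^2$ at $u$. By \eqref{ids}, its matrix on the vectors $u/2$, $-x\cdot\nabla u$, $\partial_\omega u$ is
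\[
-\begin{pmatrix}
K[(\alpha+1)(\theta+\frac2N)-2\theta]&2K(1+\theta)&M\\
2K(1+\theta)&2K(N-2)&NM\\
M&NM&M'
\end{pmatrix}.
\]
The upper left $2\times2$ block has determinant $-2K^2(N\theta+2)(\theta-\theta_0+(N-2)\vartheta)<0$. Since $L_+$ has only one negative eigenvalue, the Schur complement of this block is nonnegative. This is the upper bound.

Next, the Gagliardo--Nirenberg inequality for $u^2$ and \eqref{ids} give $K\le P\le CK^aM^b\le CK^{a+b}\omega^{-b}$, with $a=\frac{N\alpha}{N+2}$ and $b=\frac{N(1-\theta_0)}{N+2}$. That is, $K\ge C^{-1}\omega^{N(1-\theta_0)/2\alpha}$. Since $\omega K'/K=\frac N{2\alpha}(\theta-\theta_0)$ and $\theta$ increases, we must have $\theta\to1$ as $\omega\to\infty$. Then \eqref{twosided} gives $\omega M'/M\to\frac N{2\alpha}(1-\theta_1)$, which is the stated limit.

If $\theta_1\le0$, then (i) follows from \eqref{twosided} and \eqref{ids}. If $\theta_1\ge1$, the numerator on the right of \eqref{twosided} is at most $-2(1-\theta)/(N\theta+2)$, which gives (iii).

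For (ii) it remains to check that $\theta<\theta_1$ for some $\omega$. Otherwise $M'>0$ and $\omega K'/K\ge1$ everywhere, so that $K\to0$ as $\omega\to0$. This contradicts \cite[Theorem~1.3]{GR}, by which either $M'<0$ near $0$ or $u_\omega\to u_0\ne0$ in $\dot H^1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A minimizer is some $u_\omega$ with $E(\omega)\le0$, so $\omega\ge\omega_c$. As $M$ is injective on this range, the minimizer is unique. Conversely, let $\omega\ge\omega_c$ and $\lambda=M(\omega)$. If $I(\lambda)<0$, a minimizer exists and it can only be $u_\omega$. If $I(\lambda)=0$, then $E(\omega)\le I(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{high}}\label{s4}

The idea is that, if $M'$ is small, Proposition~\ref{theta} forces $\xi$ to be at least about $\Lambda/N$ on most of the mass, while the remaining tail is too thin to compensate.

Suppose that the inequality fails for every $C_0$. Then there is a sequence of parameters $(N,p,\delta,\omega)$ along which
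\[
M'<\tfrac12\Lambda M,\qquad N\theta_0/\alpha\to\infty,\qquad N(1-\alpha)\to\infty .
\]
Here $o(1)$ refers to this sequence, and $\lesssim$ involves absolute constants only. Note that $N\to\infty$ and $2/N<\alpha<1$.

By \eqref{Mprime}, $0<K\theta'<\alpha M(1-\frac12\omega\Lambda)$. Hence $\omega\Lambda<2$, and so $\theta_0<\theta<\theta_0+4\alpha/N<\alpha$. It follows that
\[
\eps:=\frac\alpha{N\theta(1-\theta)}\to0,\qquad \omega M<\frac{4K}N=o(A).
\]
Define $\tau_a$ by $2\delta u^2=\theta/2$. This is possible since $\sigma>\theta$ at the origin. Proposition~\ref{theta} gives
\begin{equation}\label{small}
\int_{\tau_a}^\infty(\Lambda-j)_+\,\mu\le\frac{2\alpha M}\theta=4\eps\Lambda A .
\end{equation}

\subsection{The tail of the kinetic energy}

\begin{lemma}\label{tail1}
$\om(\tau_a)\gtrsim A$.
\end{lemma}

\begin{proof}
We first show that $\sigma X^2\le16r^2c/k+2\omega r^2$. Recall that $r^2c/k\ge\Theta X$, and let $\hat r$ be the first radius where $\Theta=N/2$. For $r\le\hat r$, Lemma~\ref{profile}(ii) gives $X^2\le2NX+\omega r^2\le4r^2c/k+\omega r^2$. At $\hat r$ we have $X\ge N/4$ by Lemma~\ref{profile}(iii), so $r^2c/k\ge N^2/8$. The function $r^2c/(k\sigma)=r^2u^{p-3}/(2\delta)$ is increasing. Hence, for $r\ge\hat r$,
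\[
\sigma X^2\le2\sigma N^2+2\omega r^2\le16r^2c/k+2\omega r^2 .
\]

Testing \eqref{E} with $u/k$ gives $\int|\nabla u|^2/k=\int Wu^2/k$. With the pointwise bound, this yields
\[
A=\int\Big(\sigma+\frac1k\Big)|\nabla u|^2\le17\int\frac{|\nabla u|^2}k+18\omega M .
\]
Thus eventually $\int|\nabla u|^2/k\ge A/18$, and so $\int_{\{k\le36\}}\mu\ge A/36$. Also $\int_{\{\sigma\le2\theta\}}\mu\ge K/2$ by Markov's inequality. We use the first bound if $\theta\ge\frac14$ and the second otherwise. In both cases the set $\{2\delta u^2\le140\theta\}$ has $\mu$-measure at least $A/36$. On this set $u\le v\le12u$, so Lemma~\ref{profile}(iv) concludes the proof.
\end{proof}

Let $s=\max\{8\sqrt N,\sqrt\alpha N/8\}$. Eventually
\begin{equation}\label{s}
s\le\min\{N/8,\,6\sqrt\alpha N\},\qquad s^2(1-\theta)\ge N,\qquad\text{and moreover}\quad s(1-\theta)\to\infty .
\end{equation}

\begin{lemma}\label{tail2}
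There is $\tau_b\ge\tau_a$ such that $A\lesssim\om(\tau_b)\le2A$ and $\mu\ge s\om$ on $[\tau_b,\infty)$. The radius $R=e^{\tau_b}$ satisfies $R^2\lesssim N^2M/A$.
\end{lemma}

\begin{proof}
Let $S=-\mu_\tau/\mu=N-2-2\Theta$. On $[\tau_a,\infty)$ we have $\sigma\le\alpha/2$. By Lemma~\ref{profile}(iii), $S$ increases there until it reaches $N-2$, and it stays above $N-2$ afterwards. When $|S|\le s$, we have $\Theta\ge N/3$ and $X\ge N/5$, so that $S_\tau\ge\alpha X\Theta\ge s^2/600$.

Since $(\mu-s\om)_\tau=(s-S)\mu$, the function $\mu-s\om$ first increases (possibly on an empty interval) and then decreases to $0$. Let $\tau_b\ge\tau_a$ be the first point where it is nonnegative. It remains so afterwards. If $\tau_b>\tau_a$, then $S\le s$ on $[\tau_a,\tau_b]$, and $S\le-s$ on $[\tau_a,\tau_b-1200/s]$. Hence $\int_{\tau_a}^{\tau_b}\mu\lesssim\mu(\tau_b)/s=\om(\tau_b)$. In either case Lemma~\ref{tail1} gives $\om(\tau_b)\gtrsim A$.

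Finally, $k\le2$ for $r\ge R$. This gives $\om(\tau_b)\le2A$ and, by Lemma~\ref{profile}(ii), $\om(\tau_b)\le4N^2M/R^2+4\omega M$.
\end{proof}

For $\tau\ge\tau_b$, the function $e^{s\tau}\om$ is nonincreasing, so $\int_\tau^\infty r^4\mu\le2r^4\om$. Hardy's inequality and then the Cauchy--Schwarz inequality give
\begin{equation}\label{hardy}
\int_\tau^\infty\chi^2\mu=\int_{|x|>r}\frac{|x|^2u^2}k\le\frac4{N^2}\int_{|x|>r}|x|^4|\nabla u|^2\le\frac{8r^4\om}{N^2},
\qquad \overline\nu\le\frac{3r^2\om}N .
\end{equation}

\subsection{Lower bound on $M'$}

\begin{proof}[Proof of Theorem~\ref{high}]
Fix a small $\eta>0$, and define $\tau_\eta>\tau_b$ by $\om(\tau_\eta)=\eta A$. Since $s\to\infty$, eventually $r_\eta=e^{\tau_\eta}\le2R$. Thus
\[
r_\eta^2\lesssim\frac{N^2M}A=\frac{2N\Lambda}{1-\theta}.
\]
By \eqref{small} and Proposition~\ref{mono}, $j(\tau_\eta)\ge(1-4\eps/\eta)\Lambda$ and $\int_{\tau_\eta}^\infty j\mu>0$. By \eqref{lin}, $\mu q=\int_\tau^\infty j\mu-\overline\nu$. So \eqref{hardy} and \eqref{s} give
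\[
-q(\tau_\eta)\le\frac{3r_\eta^2}{Ns}=o(\Lambda).
\]
As $(N-1)\xi=j+q$, we conclude that $\xi\ge(1-o(1))\Lambda/N$ on $(-\infty,\tau_\eta]$. Moreover $\overline\nu(\tau_\eta)\lesssim\eta NM$ by \eqref{hardy}. Therefore
\begin{equation}\label{pos}
2\int\xi_+\nu\ge(1-C\eta-o(1))\Lambda M .
\end{equation}

If $\xi$ has a zero $\tau_0$, then $\tau_0>\tau_\eta$ and $\xi<0$ exactly on $(\tau_0,\infty)$. On this interval, $\int\mu\xi^2=2\int\om\xi\xi_\tau$ and $\om\le\mu/s$ give $\int\mu\xi_\tau^2\ge\frac{s^2}4\int\mu\xi^2$. Multiplying $\mathcal D\xi=\nu$ by $\xi$, and using $\Theta\le N\le s^2/64$, we find
\[
\frac{s^2}8\int_{\tau_0}^\infty\mu\xi^2\le\int_{\tau_0}^\infty\mu(\xi_\tau^2-2\Theta\xi^2)=\int\xi_-\nu
\le\Big(\int_{\tau_0}^\infty\mu\xi^2\int_{\tau_\eta}^\infty\chi^2\mu\Big)^{1/2}.
\]
Hence, by \eqref{hardy} and \eqref{s},
\[
\int\xi_-\nu\le\frac{64\,r_\eta^4\,\eta A}{s^2N^2}\lesssim\frac{\eta N\Lambda M}{s^2(1-\theta)}\le\eta\Lambda M .
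\]
With \eqref{pos}, this gives $M'\ge(1-C\eta-o(1))\Lambda M$, which is a contradiction for small $\eta$.

Finally, $K$ is increasing and $M(0)>0$. So $\Lambda M$ stays away from $0$ as $\omega\to0$, and $M'(0)>0$.
\end{proof}

\section{Proof of Theorem~\ref{planar}}\label{s5}

In this section $N=2$, $1<\alpha<2$ and $\theta_1=\alpha-1$. The branch is $C^2$, because $p>3$ and the implicit function theorem applies as in \cite{GR} (see also \cite{WLT}). We fix $\omega$ with $M'(\omega)=0$ and show that $M''(\omega)>0$.

Since $\int\xi\nu=0$, the function $\xi$ has a unique zero $\tau_0$. Put $n=\mu j$. We have
\[
j=-\xi_\tau,\qquad\mu_\tau=2W\nu,\qquad n_\tau=(2W\xi-1)\nu,\qquad\int(\sigma-\theta_1)n=0,
\]
the last identity by \eqref{Kprime} and \eqref{Mprime}. We shall use the system
\begin{equation}\label{sys}
\zeta_\tau=\tfrac12\Sigma-\iota,\qquad(\mu\iota)_\tau=(2W\zeta-w)\nu
\end{equation}
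for a pair $(\zeta,\iota)$, with data $(\Sigma,w)$. Any two solutions satisfy
\begin{equation}\label{green}
[\mu(\zeta_1\iota_2-\zeta_2\iota_1)]_\tau=\tfrac12\mu(\Sigma_1\iota_2-\Sigma_2\iota_1)+\nu(\zeta_2w_1-\zeta_1w_2).
\end{equation}
The pair $(\xi,j)$ has data $(0,1)$.

Let $y$ solve $\mathcal Dy=0$, with $y\phi$ regular and equal to $1$ at the origin. By Sturm's theory and Theorem~\ref{known}, $y$ has exactly one zero $\tau_y$, and $y\phi\to-\infty$ as $r\to\infty$. With $j_y=-y_\tau$ and $j_z=-z_\tau$, the pairs $(y,j_y)$ and $(z,j_z)$ have data $(0,0)$. Their Wronskian $w_0=\mu(zj_y-yj_z)$ is constant, and equals $2\pi\ell>0$ with $\ell$ as in the proof of Lemma~\ref{zlemma}.

\subsection{Further properties of $\xi$}

\begin{lemma}\label{G}
Let $G_y=\mu(j_y-y)$ and $G_z=\mu(j_z-z)$. Then $G_z<0<G_y$.
\end{lemma}

\begin{proof}
We have $(G_y/r)_\tau=\mu y/r$ and $(G_z/r)_\tau=\mu z/r$, and both quotients vanish at $-\infty$. The second one decreases and then increases to $0$. The first one increases and then decreases. It is positive along a sequence $\tau_i\to\infty$, because $y\to-\infty$ provides such a sequence with $j_y>0>y$.
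\end{proof}

\begin{lemma}\label{sign}
We have $\xi>-\frac1{2\omega}$ and $j>\max\{\xi,0\}$. The function $j$ is decreasing, $\chi$ is nondecreasing, and $n_\tau<0$ on $[\tau_0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the pair $(\frac1{2X},\frac{X+\Theta}{2X})$ solves \eqref{sys} with data $(-\sigma,\alpha c)$. Apply \eqref{green} to this pair and $(y,j_y)$. The boundary term at $-\infty$ vanishes, because $X+\Theta$ and $j_y/y$ both tend to $2$. Since $(G_y)_\tau=\mu j_y$, we get
\[
2\alpha\int_{-\infty}^\tau cy\nu=\frac\mu X\big(j_y-(X+\Theta)y\big)+\sigma G_y+\int_{-\infty}^\tau|\sigma_\tau|G_y .
\]
The right side is positive at the points $\tau_i$ above. The left side increases from $0$ and then decreases, so it is positive everywhere.

The function $\hat\xi=\xi+\frac1{2\omega}$ solves $\mathcal D\hat\xi=c\nu/\omega$. Hence
\[
\mu(y\hat\xi_\tau-\hat\xi y_\tau)=\frac1\omega\int_{-\infty}^\tau cy\nu>0 .
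\]
So $\hat\xi(\tau_y)>0$, and $\hat\xi/y$ increases on each side of $\tau_y$. Its limits are $\gamma>0$ at $-\infty$ and $0$ at $+\infty$. Therefore $\hat\xi>0$. It follows that $n_\tau<0$ on $[\tau_0,\infty)$, and thus $n>0$ there. So $\tau_1=\infty$ in Proposition~\ref{mono}, and $j$ is positive and decreasing.

Next let $Y=\chi_\tau/\chi$. From \eqref{ode},
\[
(u^2XY)_\tau=2u^2X^2c\chi\Big[\alpha-\frac1{c\chi k}-\frac{2\sigma X}{c\chi k}\Big].
\]
The logarithmic derivatives of the two fractions are $2(\alpha+\sigma)X-Y$ and $2+2(\alpha-1+3\sigma)X-2Y$. Thus the bracket decreases wherever $Y<0$. Since $u^2XY$ vanishes at $\pm\infty$, the argument of Lemma~\ref{profile}(iii) gives $Y\ge0$.

Finally, $(\mu q)_\tau=\mu(\chi-j)$, where $\chi-j$ is increasing, and $\mu q$ vanishes at $\pm\infty$. Hence $q=\xi-j<0$.
\end{proof}

\begin{lemma}\label{ab}
Let $a=\un(\tau_0)/n(\tau_0)$ and $b=\int_{\tau_0}^\infty n/n(\tau_0)$. Then $\un/n\le a$ on $(-\infty,\tau_0]$, and
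\[
\max\Big\{\frac{1-2a}3,\frac19\Big\}\le\frac1{1+2b}.
\]
\end{lemma}

\begin{proof}
The quotient $n/\un$ is the $\nu$-mean of $2W\xi-1$ over $(-\infty,\tau)$. On $(-\infty,\tau_0)$, this integrand decreases while $W>0$ and is at most $-1$ afterwards. So $n/\un$ decreases there.

A subscript $0$ will denote a value at $\tau_0$. By \eqref{lin}, $\int_{-\infty}^{\tau_0}n=(1+a)n_0$.

\emph{Case $a\ge\frac13$.} Since $\chi/j=\nu/n$ increases, $\chi_0/j_0\ge\frac a{1+a}\ge\frac14$. Hence $-n_\tau\ge\nu\ge n/4$ on $\{\tau\ge\tau_0,\ W\ge0\}$. On $\{W\le0\}$ the function $\phi$ decreases, so
\[
\om=2\pi\int_0^v\phi\,dv\le2\pi\phi v\le\frac\mu X\le\frac32\mu
\]
by Lemma~\ref{profile}(iii). Thus $\int_\tau^\infty n\le\frac32n$ there. Together these give $b\le4$, as required.

\emph{Case $a<\frac13$.} Integrating by parts and using $\int\xi\nu=0$, we obtain
\[
bn_0=2\int_{\tau_0}^\infty W\xi\nu\le2\omega\int\xi_+\nu=2\omega\int_{-\infty}^{\tau_0}n\,\frac{\un}\mu .
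\]
The quotient $\mu/\un$ is a running mean of $2W$, so it decreases. Hence $b\le2\omega j_0\,a(1+a)$.

For $\tau\ge\tau_0$, let $h=-\xi/j\ge0$. Where $0\le\Theta\le2$, \eqref{lin} gives
\[
h_\tau\ge1+2\Theta h(1+h)\ge2\Theta(h+\tfrac12)^2 .
\]
So $\int_{\tau_0}^\infty2\Theta_+\,d\tau\le2$, and $\mu\le e^2\mu_0$ on $[\tau_0,\infty)$. Since $\int_{\tau_0}^\infty j\,d\tau\le\frac1{2\omega}$, we get $b\le e^2/(2\omega j_0)$.

Multiplying the two bounds gives $b^2\le e^2a(1+a)$. As $e^2a(1-2a)^2\le2e^2/27<1$, we obtain $b(1-2a)\le1+a$, that is, $(1-2a)(1+2b)\le3$.
\end{proof}

\subsection{The second derivative of the mass}
Since $\gamma>0$, we may parametrize the branch locally by $\eps=\log u(0)^2$. For $t\in(0,1)$, let $r$ be the radius where $u^2=te^\eps$, and set
\[
V(t)=e^\eps r^2,\qquad U(t)=2\pi\int_t^1(s^\alpha-\omega e^{-\alpha\eps})V(s)\,ds .
\]
Then $\nu\,d\tau=\pi V|dt|$, $M=\pi\int_0^1V\,dt$, and $\mu=e^{\alpha\eps}U$. The last identity reads
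\begin{equation}\label{NL}
2\pi(1+2\delta te^\eps)e^{(1-\alpha)\eps}=t\,(\partial_t\log V)^2\,U .
\end{equation}
Let $\partial$ be the derivative in $\eps$ at fixed $t$. We define
\[
\tx=\tfrac12\partial\log V,\qquad\tj=\tfrac12\partial\log U,\qquad\tw=e^{\alpha\eps}\partial(\omega e^{-\alpha\eps}),\qquad D=-\tx_\tau,\qquad\tq=\tx-\tj,
\]
and regard these as functions of $\tau$ ($\tw$ is a constant).

\begin{lemma}\label{second}
The pair $(\tx,\tj)$ solves \eqref{sys} with data $(\sigma-\theta_1,\tw)$, and $\int\tx\nu=0$. Moreover,
\begin{equation}\label{M2}
\partial^2M=\int n\big(\sigma(1-\sigma)+2D^2+4\tj^2\big)+4\int(1-2W\xi)\tx^2\nu+8\tw\int\xi\tx\nu .
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of \eqref{NL} is $\sigma-\theta_1=2\tx_\tau+2\tj$. Differentiating $U$ gives the second equation of \eqref{sys}, and $2\int\tx\nu=\partial M=0$. Differentiating again, with $\psi=\partial\tx$, we find
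\begin{gather*}
\sigma(1-\sigma)+2D^2+4\tj^2=2\psi_\tau+\frac{\partial^2U}U,\qquad
\partial^2M=\int(2\psi+4\tx^2)\nu,\\
e^{\alpha\eps}(\partial^2U)_\tau=2\nu\big(W(2\psi+4\tx^2)-4\tw\tx-\mathrm{const}\big).
\end{gather*}
Multiply the first identity by $n=-\mu\xi_\tau$ and integrate by parts. The constant disappears because $\int\xi\nu=0$, and the right side becomes
\[
2\int\psi\nu+8\int W\xi\tx^2\nu-8\tw\int\xi\tx\nu .
\]
This is \eqref{M2}.

It remains to justify these operations. Near the origin, $u$ is a smooth function of $r^2$, so $V/(1-t)$ is positive and regular up to $t=1$. Hence $\tx,\tj,\psi$ are bounded there, and $\partial^2U=O(r^4)$. Near infinity, $\xi$ and $j$ are bounded, $X/r$ lies between two positive constants by Lemma~\ref{profile}, and $\partial_\omega^2v$ decays exponentially with its radial derivatives. So $\tx$ and $\tj$ grow at most polynomially in $r$, while $\mu\psi$ and $\partial^2U$ decay exponentially. All boundary terms therefore vanish. The formulas for $\partial M$ and $\partial^2M$ follow by differentiating $\pi\int_{t_0}^1V\,dt=\int(u^2-t_0e^\eps)_+$ and letting $t_0\to0$.
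\end{proof}

\begin{lemma}\label{major}
We have $\tw>0$, and $\int_{-\infty}^\tau\tx\nu\ge0$ for all $\tau$.
\end{lemma}

\begin{proof}
\emph{Step 1: the function $\xi_*=\xi-\gamma y$ is positive.} It tends to $\beta_*=1/(2W(-\infty))>0$ at $-\infty$. For any constant $\beta$,
\begin{equation}\label{xis}
\mu\big(y(\xi_*)_\tau-(\xi_*-\beta)y_\tau\big)=\int_{-\infty}^\tau(1-2\beta W)y\nu .
\end{equation}
Taking $\beta=\beta_*$ shows that $\xi_*>\beta_*$ near $-\infty$. Let $H=\int_{-\infty}^\tau y\nu$, and suppose that $\xi_*$ has a first zero $\tau'$. Taking $\beta=0$ shows that $\tau'>\tau_y$ and $H(\tau')\ge0$. Hence $H>0$ on $(-\infty,\tau')$.

Now $\xi_*$ has a local maximum $\beta>0$ at some $\tau''<\tau'$. The function $\varsigma=1-2\beta W$ is increasing, and $\varsigma(\tau'')\le0$. So \eqref{xis} gives $0=(\varsigma H)(\tau'')-\int_{-\infty}^{\tau''}\varsigma_\tau H<0$, a contradiction.

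\emph{Step 2: reduction to step functions.} Consider a solution of \eqref{sys} with $\Sigma$ bounded and $w$ constant. Assume that $(\zeta,\iota)$ is bounded near $-\infty$ and that $(\phi\zeta,\phi\iota)$ decays exponentially. By \eqref{green},
\begin{gather*}
w\int z\nu=-\frac12\int\Sigma\mu j_z,\\
w_0\zeta=z\int_{-\infty}^\tau\Big(\frac12\Sigma\mu j_y+wy\nu\Big)-y\int_{-\infty}^\tau\Big(\frac12\Sigma\mu j_z+wz\nu\Big).
\end{gather*}
Thus $w$ and $\int_{-\infty}^\tau\zeta\nu$ are integrals of $\Sigma$ against integrable kernels.

For $s\in\R$, let $\Sigma_s=\mathbf 1_{(-\infty,s)}-m_s$, where $m_s=\int_{-\infty}^sn/\int n\in(0,1)$. Since $\int(\sigma-\theta_1)n=0$, we have
\[
\sigma-\theta_1=\int_\R\Sigma_s\,|\sigma_\tau(s)|\,ds .
\]
By Fubini's theorem, it suffices to prove both claims for the data $\Sigma_s$.

\emph{Step 3: step functions.} The solution with $\Sigma=\Sigma_s$ is
\[
\zeta_s=\begin{cases}\frac12(1-m_s)+w_s\,\xi_*,&\tau<s,\\[2pt]
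-\frac12m_s+w_s(\xi+\beta_sz),&\tau>s,\end{cases}
\qquad w_s=-\frac{G_z(s)}{2\gamma w_0}>0,\quad\beta_s=-\gamma\frac{G_y(s)}{G_z(s)} .
\]
Indeed, these constants make both $\zeta_s$ and $\iota_s$ continuous at $s$. By Step~1, $\zeta_s>0$ on $(-\infty,s]$. By Lemma~\ref{crit}, once $\xi+\beta_sz$ has come down to the positive level $m_s/(2w_s)$, it never exceeds that level again. So $\zeta_s$ is first positive and then nonpositive. Finally, \eqref{green} with $(\xi,j)$ gives
\[
\int\zeta_s\nu=\frac12\int\Sigma_sn+w_s\int\xi\nu=0 .
\]
Therefore $\int_{-\infty}^\tau\zeta_s\nu\ge0$ for all $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
By \eqref{sys},
\[
[\mu(\tj^2-\tq^2)]_\tau=2W\nu\tx^2-2\tw\nu\tx+2\mu D\tq .
\]
We multiply by $\frac83\xi$, integrate by parts over $(-\infty,\tau_0)$, and combine the result with \eqref{M2}. This gives
\[
\partial^2M=\int n\sigma(1-\sigma)+8\tw\int\Big(\frac13\xi_+-\xi_-\Big)\tx\nu+Q_1+Q_2,
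\]
where
\begin{align*}
Q_1&=\int_{-\infty}^{\tau_0}n\Big(2D^2+\frac43\tj^2+\frac83\tq^2+\frac{16}3\frac\xi jD\tq\Big)+\tx^2\Big(\frac83\nu-\frac43n_\tau\Big),\\
Q_2&=\int_{\tau_0}^\infty n(2D^2+4\tj^2)-4n_\tau\tx^2 .
\end{align*}
The first term of $\partial^2M$ is positive. The second is nonnegative by Lemma~\ref{major}, since $\frac13\xi_+-\xi_-$ is decreasing. We now show that $Q_1+Q_2\ge0$.

With $a,b$ as in Lemma~\ref{ab}, let $\kappa=\frac13-\min\{\frac23,\frac2{9a}\}\,\un/n$. On $(-\infty,\tau_0]$ we have $\frac19\le\kappa\le\frac13$ and $\frac83\nu-\frac43n_\tau\ge-4(\kappa n)_\tau$. Moreover, $\kappa(\tau_0)\le\frac1{1+2b}$. Integrate by parts, write $\tx=\tj+\tq$, and minimize over $\tj$ and $\tq$ to obtain
\[
Q_1\ge-4(\kappa n\tx^2)(\tau_0)+\int_{-\infty}^{\tau_0}nD^2\Big[2-12\kappa^2-6\Big(\frac{2\xi}{3j}-\kappa\Big)^2\Big].
\]
The bracket is a concave function of $(\xi/j,\kappa)$, and it is nonnegative at the four corners of $[0,1]\times[\frac19,\frac13]$. Since $0\le\xi/j\le1$ by Lemma~\ref{sign}, we get
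\[
Q_1\ge-\frac{4(n\tx^2)(\tau_0)}{1+2b}.
\]

On the other hand, for each $l>0$ the Cauchy--Schwarz inequality gives
\[
\frac{\tx(\tau_0)^2}{1+2l}\le\tx(\tau_0+l)^2+\frac12\int_{\tau_0}^{\tau_0+l}D^2\,d\tau .
\]
We integrate this against the probability measure $-n_\tau(\tau_0+l)\,dl/n(\tau_0)$, whose mean is $b$. Jensen's inequality yields
\[
Q_2\ge\frac{4(n\tx^2)(\tau_0)}{1+2b}.
\]
Hence $\partial^2M>0$. Since $M'(\omega)=0$, this means that $M''(\omega)>0$.

Every critical point of $M$ is thus a strict local minimum, so there is at most one. Finally, $M\to\infty$ as $\omega\to0$ by \cite[Theorem~1.3(i)]{GR}, and $M\to\infty$ as $\omega\to\infty$ by Theorem~\ref{main}. So there is exactly one critical point, and the count of solutions follows.
\end{proof}

\end{document}
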